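\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dft}{\widetilde{\mathcal F}}
\newcommand{\out}{\mathcal F^{+}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\mathsf d}
\newcommand{\bigo}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Inverse Modified Scattering by Conservation of Energy]
{Inverse Modified Scattering with a Repulsive Delta Potential by Conservation of Energy}
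\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie recently proved that the modified scattering map of the one-dimensional cubic
Schr\"odinger equation determines, stably, both a repulsive delta potential and a
localized coefficient in the nonlinearity. We give a short proof of these results,
including the construction of the map. The modulus of the scattering data determines
the conserved energy, and the unknown coefficient appears explicitly in the energy of
the initial datum. For the direct problem we use a single virial computation. The
argument also improves the two H\"older exponents from $1/232$ and $1/696$ to $1/12$
and $1/10$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This paper concerns the initial-value problem
\begin{equation}\label{main}
 i\partial_tu=H_qu+\lambda(1+a)|u|^2u,\qquad u(0)=u_0,
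 \qquad H_q=-\partial_x^2+q\delta,
\end{equation}
on the line, with $q>0$, $\lambda\in\R$ and a real coefficient $a=a(x)$. Its solutions
conserve the $L^2$ norm and the energy
\begin{equation}\label{eq:energy}
 \mathbf E_{q,a}(u)=\int|u_x|^2\,dx+q|u(t,0)|^2+\frac\lambda2\int(1+a)|u|^4\,dx .
\end{equation}
Xie \cite{Xie} proved three theorems about \eqref{main}: small solutions exhibit
modified scattering, the modified scattering map determines $(q,a)$, and it does so
stably. Our aim is a simpler proof of all three. The class of coefficients is that of
\cite{CM1,Xie}.

\begin{definition}
A function $a:\R\to\R$ is admissible if
\[
 \|a\|_{\mathrm{ad}}:=\|a\|_{L^1}+\|a\|_{L^\infty}+\|xa\|_{L^2}+\|a'\|_{L^1}<\infty .
\]
\end{definition}

Data are taken in the space $\Sigma$ with norm
$\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|_{L^2}$. We begin with the direct problem.

\begin{theorem}\label{thm:direct}
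Let $q>0$, $\lambda\in\R$, $\beta\in(0,\frac18)$, and let $a$ be admissible. There is
$\eps_0=\eps_0(q,\lambda,\beta,\|a\|_{\mathrm{ad}})>0$ such that, for
$\|u_0\|_\Sigma\le\eps_0$, problem \eqref{main} has exactly one solution
$u\in C([0,\infty);H^1)$. It satisfies
\begin{equation}\label{eq:decay}
 \|u(t)\|_{L^\infty}\lesssim\|u_0\|_\Sigma\,(1+t)^{-\frac12},
\end{equation}
and there is exactly one $W\in L^\infty$ for which, as $t\to\infty$,
\begin{equation}\label{eq:asymptotics}
 u(t)=(2it)^{-\frac12}e^{\frac{ix^2}{4t}}\,W\Big(\frac x{2t}\Big)
 e^{-\frac{i\lambda}2|W(\frac x{2t})|^2\log t}+\bigo_{L^\infty}(t^{-\frac34+\beta}).
\end{equation}
\end{theorem}

The case $a=0$ is due to Masaki--Murphy--Segata \cite{MMS}, and the equation without
potential was treated by Chen--Murphy \cite{CM1}. These works and \cite{Xie} combine a
slowly growing weighted norm with an approximate ODE for the profile, as
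Hayashi--Naumkin \cite{HN} did for $q=0$, $a=0$. We keep this scheme. In \cite{Xie}
the weighted norm is estimated on the distorted Fourier side, using the operator
bounds of \cite{MMS} and local smoothing. We estimate it in physical space, by adding
a localized virial term to the pseudoconformal energy of Ginibre--Velo \cite{GV}. The
square that appears in this computation is the one exploited by
Kowalczyk--Martel--Mu\~noz \cite{KMM}; see \cite{BV,CuM,Mar} for related virial
arguments for Schr\"odinger equations. Stewart \cite{Ste} has a different way of using
the flat vector field in the presence of a potential.

\medskip

We next recall the map defined in \cite{Xie}. Put
\begin{equation}\label{eq:TR}
 R(\xi)=\frac q{2i|\xi|-q},\qquad T=1+R,\qquad
 e(x,\xi)=e^{ix\xi}+R(\xi)e^{i|x||\xi|},
\end{equation}
and let $\dft f(\xi)=(2\pi)^{-\frac12}\int\overline{e(x,\xi)}f(x)\,dx$ be the distorted
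Fourier transform. From the profile $w(t)=e^{it\xi^2}\dft u(t)$ one forms
\begin{equation}\label{eq:fg}
\begin{gathered}
 f_1(t,\xi)=\overline T\,w(t,\xi)-\overline R\,w(t,-\xi),\qquad
 f_2(t,\xi)=R\,w(t,\xi)+T\,w(t,-\xi),\\
 g_j(t)=\exp\Big(i\lambda\int_1^t|f_j(s)|^2\frac{ds}{2s}\Big)f_j(t).
\end{gathered}
\end{equation}
The \emph{modified scattering map} is
\[
 S_{q,a}(u_0)=\lim_{t\to\infty}\big(g_1(t),g_2(t)\big).
\]
We show in Section \ref{sec:direct} that the limit exists in $(L^2\cap L^\infty)^2$ on a
ball $\mathcal B_{q,a}=\{\|u_0\|_\Sigma\le\eps_{q,a}\}$, whose radius we fix in terms
of $q$, $\lambda$ and $\|a\|_{\mathrm{ad}}$.

\begin{theorem}\label{thm:uniqueness}
Let $\lambda\ne0$, $q,\tilde q>0$, and let $a,b$ be admissible. If $S_{q,a}$ and
$S_{\tilde q,b}$ agree on $\mathcal B_{q,a}\cap\mathcal B_{\tilde q,b}$, then
$q=\tilde q$ and $a=b$ almost everywhere.
\end{theorem}

Since Morawetz--Strauss \cite{MS}, the usual way to recover a nonlinearity from
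scattering data has been to isolate the first nonlinear term of the map at small
amplitude, the Born approximation, and then to invert a space-time integral. See
\cite{Wed,Mur}, and \cite{CG,MZ} for recent work on variable coefficients. For modified
scattering without a potential, Chen--Murphy proved uniqueness \cite{CM1} and
logarithmic stability \cite{CM2}.

\medskip

For the quantitative statement we use the distance of \cite{Xie},
\begin{equation}\label{eq:distance}
 \dd=\|S_{q,a}-S_{\tilde q,b}\|
 :=\sup_{0\ne\varphi\in\mathcal S(\R)\cap\mathcal B_{q,a}\cap\mathcal B_{\tilde q,b}}
 \frac{\|S_{q,a}(\varphi)-S_{\tilde q,b}(\varphi)\|_{L^2\times L^2}}{\|\varphi\|_\Sigma}.
\end{equation}

\begin{theorem}\label{thm:stability}
Let $\lambda\ne0$, $q,\tilde q>0$, and let $a,b$ be admissible. Then
\begin{align}
 |q-\tilde q|&\le C_{q,\tilde q}\,\dd,\label{eq:stab_q}\\
 \|a-b\|_{L^1}&\le C\,\dd^{1/12},\label{eq:stab_L1}
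\end{align}
where $C$ depends only on $q,\tilde q,\lambda,\|a\|_{\mathrm{ad}},\|b\|_{\mathrm{ad}}$.
If also $a',b'\in L^2$, then
\begin{equation}\label{eq:stab_sup}
 \|a-b\|_{L^\infty}\le C\,\dd^{1/10},
\end{equation}
with $C$ depending on $\|a'\|_{L^2}$ and $\|b'\|_{L^2}$ as well.
\end{theorem}

For small $\dd$, the estimates for the coefficient in \cite{Xie} are
\eqref{eq:stab_sup} with exponent $1/696$, and
\[
 \sup_{x>0}\Big|\int_x^\infty(a-b)\Big|+\sup_{x<0}\Big|\int_{-\infty}^x(a-b)\Big|
 \le C\,\dd^{1/232}.
\]
The left side is at most $\|a-b\|_{L^1}$, so Theorem \ref{thm:stability} contains both.
Our proofs work for any other choice of the radii $\eps_{q,a}$, $\eps_{\tilde q,b}$,
in which case $C$ also depends on a lower bound for them.

The idea for the inverse problem is the following. As $t\to\infty$ the quartic part of
the energy tends to zero, while the quadratic part equals $\int\xi^2|g_j(t)|^2d\xi$,
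whatever the phase correction may be. For regular data this gives
\begin{equation}\label{eq:identity}
 \|\xi\,S_{q,a}(u_0)\|_{L^2\times L^2}^2=2\,\mathbf E_{q,a}(u_0);
\end{equation}
see Remark \ref{rem:identity}. If $u_0$ vanishes at the origin, the right side does not
involve $q$, and we read off $\int a|u_0|^4$. Bump functions then give $a$. Identities
like \eqref{eq:identity} are classical in short-range scattering
\cite[Chapter~7]{Caz}, but we do not know of an earlier use of them to recover a
coefficient. It matters here that $S_{q,a}$ starts from $t=0$ and not from $t=-\infty$.

This observation replaces the third-order expansion of the map, the high-velocity wave
packets, the maximal function estimate and the differentiation of the nonlinear flow in
$q$ that are used in \cite{Xie}. We quote only two standard facts: the spectral
representation of $H_q$, and the solvability of Schr\"odinger equations with a Lipschitz
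nonlinearity.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the $L^p(\R)$ norm, $\la f,g\ra=\int f\bar g$, and
$\hat f(\xi)=(2\pi)^{-\frac12}\int e^{-ix\xi}f\,dx$. The space $X=L^2\cap L^\infty$
carries the sum of the two norms. The subscript $q$ is dropped when only one strength is
involved. Implicit constants may depend on $\lambda$, $\beta$, the strengths and the
admissible norms, but not on time or on the data.

\section{Linear theory for $H$: the outgoing transform}\label{sec:lin}

\subsection{Reduction to a scalar profile}
The self-adjoint operator $H\ge0$ is defined by the form
$\hh(f,g)=\la f',g'\ra+qf(0)\overline{g(0)}$ on $H^1$. We write $\hh[f]=\hh(f,f)$. The
domain $D(H)$ consists of those $f\in H^1(\R)\cap H^2(\R\setminus\{0\})$ with
$f'(0^+)-f'(0^-)=qf(0)$, and $Hf=-f''$ away from the origin. The first fact we quote is
that $\dft$ extends to a unitary operator on $L^2$ which carries $H$ to multiplication
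by $\xi^2$; see \cite[Chapter~I.3]{AGHH} and \cite[Section~3]{Seg}.

For positive times it is more convenient to use the outgoing transform
\begin{equation}\label{eq:out}
 \out f(\xi):=\overline{(\dft\bar f\,)(-\xi)}
 =\frac1{\sqrt{2\pi}}\int\big(e^{-ix\xi}+R(\xi)e^{i|x||\xi|}\big)f(x)\,dx .
\end{equation}
Since $H$ commutes with complex conjugation, $\out$ is also unitary and carries $H$ to
$\xi^2$. Together with $|R|\le1$, this gives
\begin{equation}\label{eq:out_bounds}
 \|\xi\out f\|_2^2=\hh[f],\qquad\|\xi^2\out f\|_2=\|Hf\|_2,\qquad
 \|\out f\|_X\lesssim\|f\|_1+\|f\|_2 .
\end{equation}
Given a solution $u$, we set
\begin{equation}\label{eq:F}
 F(t)=e^{it\xi^2}\out u(t),\qquad
 \Theta(t)=\lambda\int_1^t|F(s)|^2\frac{ds}{2s},\qquad g=e^{i\Theta}F .
\end{equation}

These scalar functions determine the vectors in \eqref{eq:fg}. Indeed,
$\sigma:=T+R=\frac{2i|\xi|+q}{2i|\xi|-q}$ satisfies $|\sigma|=1$, $\sigma\overline T=T$
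and $\sigma\overline R=-R$. Hence
\[
 T\,\overline{e(x,\xi)}+R\,\overline{e(x,-\xi)}
 =e^{-ix\xi}+2R\cos(x\xi)-Re^{-i|x||\xi|}=e^{-ix\xi}+Re^{i|x||\xi|},
\]
that is, $F(t,\xi)=Tw(t,\xi)+Rw(t,-\xi)$. It follows that $f_1=\bar\sigma F$ and
$f_2(t,\xi)=F(t,-\xi)$, and therefore
\begin{equation}\label{eq:dictionary}
 g_1(t,\xi)=\overline{\sigma(\xi)}\,g(t,\xi),\qquad g_2(t,\xi)=g(t,-\xi).
\end{equation}

\subsection{Large-time behavior}
Let
\[
 (D_tv)(x)=(2it)^{-\frac12}e^{\frac{ix^2}{4t}}v\Big(\frac x{2t}\Big),
 \qquad Q_t=e^{it\xi^2}\out D_t .
\]
Both operators are unitary on $L^2$. The next lemma plays the role of the asymptotic
formulas in \cite[Section~3]{MMS}. With the outgoing transform, the whole reflected wave
is an error term.

\begin{lemma}\label{lem:Q}
For $v\in H^1$ and $t\ge1$,
\[
 \|Q_tv-v\|_X\lesssim t^{-\frac14}\|v'\|_2+|v(0)| .
\]
\end{lemma}

\begin{proof}
By density we may take $v\in C_c^\infty(\R)$. Let $k(y)=\sqrt{t/(i\pi)}\,e^{ity^2}$ and
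$v_\pm=\mathbf 1_{\{\pm y>0\}}v$. The substitution $x=2ty$ in \eqref{eq:out} gives
\[
 Q_tv(\xi)=(k*v)(\xi)+R(\xi)\big[(k*v_+)(-|\xi|)+(k*v_-)(|\xi|)\big].
\]
Since $v_+(-|\xi|)=v_-(|\xi|)=0$, it suffices to bound $k*v_\pm-v_\pm$ in $X$.

Put $K(y)=-\operatorname{sgn}(y)\int_{|y|}^\infty k$. As $\int_0^\infty k=\frac12$, we
have $K'=k-\delta$, so
\[
 k*v_\pm-v_\pm=K*(v_\pm)'=K*\big(\mathbf 1_{\{\pm y>0\}}v'\big)\pm v(0)K .
\]
Scaling and one integration by parts give $|K(y)|\lesssim(1+\sqrt t\,|y|)^{-1}$. Thus
$\|K\|_\infty\lesssim1$ and $\|K\|_2\lesssim t^{-\frac14}$. Moreover
$\sqrt{2\pi}\,|\hat K(\omega)|=|e^{-i\omega^2/4t}-1|/|\omega|\lesssim t^{-\frac12}$. The
convolution on the right is now bounded in $L^\infty$ by Cauchy--Schwarz and in $L^2$ by
Plancherel.
\end{proof}

\section{The direct problem}\label{sec:direct}

\subsection{Global solutions and virial identities}
The second fact we quote is a special case of \cite[Theorem~3.3.1]{Caz}. Let
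$N:L^2\to L^2$ be Lipschitz with $\Im\la N(f),f\ra=0$, and suppose that $N$ is the
gradient, with respect to $\Re\la\cdot,\cdot\ra$, of a functional
$\mathcal V\in C^1(L^2;\R)$. Then for $u_0\in H^1$ the equation $iu_t=Hu+N(u)$ has a
solution in $C(\R;H^1)$ which conserves $\|u\|_2$ and $\hh[u]+2\mathcal V(u)$. If
$u_0\in D(H)$, then
\begin{equation}\label{eq:regular}
 u\in C(\R;D(H))\cap C^1(\R;L^2).
\end{equation}

We apply this with
\[
 N(u)=\lambda(1+a)\min(|u|^2,1)\,u,\qquad
 \mathcal V(u)=\frac\lambda2\int(1+a)\int_0^{|u|^2}\min(s,1)\,ds\,dx .
\]
Since $|\mathcal V(u)|\lesssim\|u\|_2^2$, the conservation laws give
\begin{equation}\label{eq:H1}
 \|u(t)\|_\infty\le\|u(t)\|_{H^1}\lesssim\|u_0\|_{H^1}.
\end{equation}
For small data, then, $|u|\le1$, so $u$ solves \eqref{main} and conserves
\eqref{eq:energy}. By Duhamel's formula and Gronwall's inequality, any two solutions
$u,u^*\in C([0,\infty);H^1)$ of \eqref{main} obey
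\begin{equation}\label{eq:difference}
 \|u(t)-u^*(t)\|_2\le\|u(0)-u^*(0)\|_2
 \exp\Big(C\int_0^t\big(\|u\|_\infty^2+\|u^*\|_\infty^2\big)ds\Big).
\end{equation}
This proves uniqueness. It also shows that $u_0\mapsto u(t)$ is continuous on a small
ball of $H^1$. Indeed, if the data converge in $H^1$, then by \eqref{eq:H1} and
\eqref{eq:difference} the solutions at time $t$ converge in $L^2\cap L^4$ and weakly in
$H^1$, and $\hh[u(t)]$ converges by conservation of energy.

From now on $\eps=\|u_0\|_\Sigma>0$ is small, and
\[
 n=|u|^2,\qquad p=\Im(\bar uu_x).
\]
We include a proof of the usual virial identities, since $a$ and the weight are not
smooth.

\begin{lemma}\label{lem:virial}
The norm $\|xu(t)\|_2$ is locally bounded in $t$. Let $\rho\in C^2(\R;\R)$ satisfy
$\rho(0)=\rho'(0)=0$ and $\rho''\in W^{1,\infty}$, and put $m=\rho'/2$. Then, in
time-integrated form,
\begin{gather}
 \frac d{dt}\int\rho n=4\int mp,\qquad\frac d{dt}\int n^2=4\int n_xp,\label{eq:vir1}\\
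 \frac d{dt}\int mp=2\int m'|u_x|^2+\frac12\int m''n_x+q\,m'(0)\,n(t,0)
 +\lambda\int(1+a)\,n\,(mn)_x .\label{eq:vir2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $\rho$ has compact support and $u_0\in D(H)$, so that
\eqref{eq:regular} holds. For real $\phi\in H^1$ the equation gives
$\int\phi\,n_t=2\Im\hh(u,\phi u)=2\int\phi'p$. The choices $\phi=\rho$ and $\phi=2n$
yield \eqref{eq:vir1}.

The operator $A=-i(m\partial_x+\frac12m')$ is symmetric on $H^1$, and
$\int mp=\la Au,u\ra$. Hence
\[
 \frac d{dt}\int mp=2\Re\la u_t,Au\ra=\Re\big\la Hu+\lambda(1+a)nu,\ 2mu_x+m'u\big\ra .
\]
Integration by parts on each half-line gives $\Re\la Hu,2mu_x\ra=\int m'|u_x|^2$, with
no boundary term because $m(0)=0$. Also $\la Hu,m'u\ra=\hh(u,m'u)$ and
$\Re\big(\bar u(2mu_x+m'u)\big)=(mn)_x$. This proves \eqref{eq:vir2}. Since $D(H)$ is
dense in $H^1$, the integrated identities extend to small $H^1$ data by \eqref{eq:H1}
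and the continuity of $u_0\mapsto u(t)$.

For general $\rho$ we use $\rho_L=\chi(x/L)^2\rho$, where $\chi\in C_c^\infty$ is real
and equals $1$ near $0$. When $\rho=x^2$ we have $|\rho_L'|\lesssim\sqrt{\rho_L}$, so
$\frac d{dt}\int\rho_Ln\lesssim\eps(\int\rho_Ln)^{1/2}$. Letting $L\to\infty$ gives
$\|xu(t)\|_2\lesssim\eps(1+t)$. For any $\rho$ as in the statement, the functions
$\rho_L/x^2$, $\rho_L'/x$, $\rho_L''$, $\rho_L'''$ are bounded uniformly in $L\ge1$, and
the identities follow by dominated convergence.
\end{proof}

\subsection{The weighted estimate}
We make the bootstrap assumption
\begin{equation}\label{eq:boot}
 \|u(t)\|_\infty^2\le\frac{\eps}{1+t},\qquad0\le t\le t_*,
\end{equation}
for some $t_*\ge1$. By \eqref{eq:H1} it holds with $t_*=1$ when $\eps$ is small. Put
\[
 J=x+2it\partial_x,\qquad Y(t)^2=\|Ju(t)\|_2^2+4qt^2|u(t,0)|^2 .
\]
For the linear flow one has $\frac d{dt}Y^2=4qt|u(t,0)|^2$, which has the wrong sign.
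We change the virial weight $x^2$ so that this term is absorbed into a negative square.

\begin{proposition}\label{prop:weighted}
If $\eps$ is small and \eqref{eq:boot} holds, then $Y(t)\lesssim\eps(1+t)^\beta$ on
$[0,t_*]$.
\end{proposition}

\begin{proof}
Let
\[
 \zeta=e^{-q|x|/4},\qquad\mu=2\int_0^x\zeta^2,\qquad m=x+\mu,\qquad\rho=2\int_0^xm,
\]
and define
\[
 P(t)=\int\rho n-4t\int mp+4t^2\Big(\hh[u]+\frac\lambda2\int an^2\Big).
\]
We will use the pointwise identity
\begin{equation}\label{eq:uJu}
 \bar u\,Ju=r+it\,n_x,\qquad r:=xn-2tp .
\end{equation}

\emph{Step 1: $P$ controls $Y^2$.} Since
$\|Ju\|_2^2=\int x^2n-4t\int xp+4t^2\|u_x\|_2^2$,
\[
 P=Y^2+2\int\mu r+\int(\rho-x^2-2x\mu)\,n+2\lambda t^2\int an^2 .
\]
The function $\mu$ is bounded. So is $\rho-x^2-2x\mu$, whose derivative is
$-2x\mu'\in L^1$. By \eqref{eq:boot}, \eqref{eq:uJu} and $a\in L^1$ we get
$|P-Y^2|\lesssim\eps Y+\eps^2$. Hence, for a suitable constant $C_1$,
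\begin{equation}\label{eq:coercive}
 Y^2\le2Z,\qquad Z:=P+C_1\eps^2,\qquad Z(0)\lesssim\eps^2 .
\end{equation}

\emph{Step 2: the derivative of $P$.} The parenthesis in the definition of $P$ equals
$\mathbf E_{q,a}(u_0)-\frac\lambda2\int n^2$. So \eqref{eq:vir1} gives
\[
 P'=-4t\,\frac d{dt}\int mp+8t\,\hh[u]+4\lambda t\int an^2-8\lambda t^2\int n_xp .
\]
We insert \eqref{eq:vir2}, with $m'=1+2\zeta^2$, and sort the terms into three groups.
The quadratic terms are
\[
 -4t\Big(4\int\zeta^2|u_x|^2+2\int\zeta\zeta'n_x+q\,n(t,0)\Big)
 =-16t\int|(\zeta u)_x|^2\le0 .
\]
Here we used $q\,n(t,0)=2\int\zeta\zeta'n_x+4\int(\zeta')^2n$, which is the identity
$(\zeta^2)''=4(\zeta')^2-q\delta$ tested against $n$. Since $2tp=xn-r$, the quartic
terms that do not contain $a$ are
\[
 -2\lambda t\int m'n^2-4\lambda t\int n_x(xn-r)
 =-2\lambda t\int\mu'n^2+4\lambda\int r\,tn_x .
\]
The terms that contain $a$ are
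\[
 -4\lambda t\int an(mn)_x+4\lambda t\int an^2
 =-4\lambda t\int a\mu'n^2-4\lambda\int a\,m\,n\,tn_x .
\]

\emph{Step 3: conclusion.} By \eqref{eq:uJu}, both $|r|$ and $|tn_x|$ are at most
$|u||Ju|$. Also $\mu'\in L^1$, $a\in L^\infty$ and $\|am\|_2\le3\|xa\|_2$. Thus
\[
 Z'\le C\big(\|u\|_\infty^2Y^2+\|u\|_\infty^3Y+t\|u\|_\infty^4\big)
 \le C\,\frac{\eps Z+\eps^2}{1+t},
\]
where we used $\|u\|_\infty^3Y\le\|u\|_\infty^2Y^2+\|u\|_\infty^4$, \eqref{eq:boot} and
\eqref{eq:coercive}. By Gronwall's inequality,
$Z\lesssim\eps^2(1+t)^{C\eps}(1+\log(1+t))$. This is $\lesssim\eps^2(1+t)^{2\beta}$ once
$C\eps\le\beta$.
\end{proof}

\subsection{Decay and asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
 F(t)=\out u_0-i\lambda\int_0^te^{is\xi^2}\out\big[(1+a)|u|^2u\big](s)\,ds .
\end{equation}
The nonlinearity is continuous in time with values in $L^1\cap L^2$, so $F$ is $C^1$ in
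$t$ for each $\xi$. By \eqref{eq:out_bounds} and \eqref{eq:H1},
\begin{equation}\label{eq:F1}
 \|F(1)-\out u_0\|_X\lesssim\eps^3,\qquad\|F(1)\|_X\lesssim\eps .
\end{equation}

Assume \eqref{eq:boot}. For $1\le t\le t_*$ write $u(t)=D_tv(t)$. Then $F=Q_tv$,
$Ju=iD_tv'$ and $|u|^2u=\frac1{2t}D_t(|v|^2v)$, where the prime is the spatial
derivative. In particular,
\[
 \|v\|_\infty^2\le2\eps,\qquad\|v'\|_2\le Y,\qquad|v(t,0)|\lesssim t^{-\frac12}Y .
\]
We apply Lemma \ref{lem:Q} to $v$ and to $|v|^2v$, and use Proposition
\ref{prop:weighted}:
\begin{equation}\label{eq:Fv}
 \|F-v\|_X\lesssim\eps t^{-\frac14+\beta},\qquad
 \big\|Q_t(|v|^2v)-|v|^2v\big\|_X\lesssim\eps^2t^{-\frac14+\beta}.
\end{equation}
The first bound gives $\|F\|_\infty^2\lesssim\eps$, and then
$\||v|^2v-|F|^2F\|_X\lesssim\eps^2t^{-\frac14+\beta}$. Since $a\in L^1\cap L^2$, we also
have $\|\out(a|u|^2u)\|_X\lesssim\eps^{\frac32}t^{-\frac32}$. Therefore
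\eqref{eq:duhamel} becomes
\[
 i\partial_tF=\frac\lambda{2t}|F|^2F+\bigo_X\big(\eps^{\frac32}t^{-\frac54+\beta}\big).
\]
The real phase $\Theta$ in \eqref{eq:F} removes the first term on the right, so
\begin{equation}\label{eq:dg}
 \|\partial_tg\|_X\lesssim\eps^{\frac32}t^{-\frac54+\beta}.
\end{equation}
As $g(1)=F(1)$ and $|g|=|F|$, we get $\|F\|_\infty\lesssim\eps$, and then
$\|v\|_\infty\lesssim\eps$ by \eqref{eq:Fv}. With \eqref{eq:H1}, this is
\eqref{eq:decay} on $[0,t_*]$, which strictly improves \eqref{eq:boot} for small $\eps$.
Since $\|u(t)\|_\infty$ is continuous, all these estimates hold for every $t_*$.

By \eqref{eq:dg}, $g(t)$ has a limit $G=G_{q,a}(u_0)$ in $X$, and
\begin{equation}\label{eq:rate}
 \|g(t)-G\|_X\lesssim\eps^{\frac32}t^{-\frac14+\beta},\qquad t\ge1 .
\end{equation}
Hence $|F|^2=|G|^2+\bigo_{L^\infty}(t^{-\frac14+\beta})$, and there is a real
$\Theta_\infty\in L^\infty$ with
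\[
 \Theta(t)=\tfrac\lambda2|G|^2\log t+\Theta_\infty+\bigo_{L^\infty}(t^{-\frac14+\beta}).
\]
Set $W=e^{-i\Theta_\infty}G$. From $F=e^{-i\Theta}g$ and \eqref{eq:Fv} we obtain
\[
 v(t)=We^{-\frac{i\lambda}2|W|^2\log t}+\bigo_{L^\infty}(t^{-\frac14+\beta}),
\]
which is equivalent to \eqref{eq:asymptotics}. This formula determines first
$|W|=\lim|v(t)|$ and then $W$ itself.
\end{proof}

By \eqref{eq:dictionary} and \eqref{eq:rate}, the modified scattering map is well
defined, and
\begin{equation}\label{eq:S}
 S_{q,a}(u_0)(\xi)=\big(\overline{\sigma(\xi)}\,G(\xi),\ G(-\xi)\big).
\end{equation}

\section{The inverse problem}\label{sec:inverse}
Fix $\lambda\ne0$, $\beta\in(0,\frac18)$ and two pairs $(q,a)$, $(\tilde q,b)$. Let
$0<\eps_1\le\min(1,\eps_{q,a},\eps_{\tilde q,b})$ be small in terms of $\lambda$,
$\beta$, the strengths and the admissible norms, so that Section \ref{sec:direct}
applies to both pairs when $\|u_0\|_\Sigma\le\eps_1$. The second component of
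\eqref{eq:S} shows that
\begin{equation}\label{eq:Gd}
 \|G_{q,a}(\varphi)-G_{\tilde q,b}(\varphi)\|_2\le\dd\,\|\varphi\|_\Sigma
 \qquad\text{for }\varphi\in\mathcal S(\R),\ \|\varphi\|_\Sigma\le\eps_1 .
\end{equation}

\subsection{The strength of the potential}
As in \cite{Wed,Xie}, the linear part of the equation is found by linearizing the map at
zero.

\begin{proposition}\label{prop:q}
We have $|q-\tilde q|\le C_{q,\tilde q}\,\dd$.
\end{proposition}

\begin{proof}
Fix $\psi\in C_c^\infty((0,\infty))$ with $\int\psi\ne0$. By \eqref{eq:F1} and
\eqref{eq:rate} at $t=1$, $s^{-1}G_{q,a}(s\psi)\to\out_q\psi$ in $L^2$ as $s\to0^+$, and
likewise for $(\tilde q,b)$. So \eqref{eq:Gd} gives
$\|\out_q\psi-\out_{\tilde q}\psi\|_2\le\dd\,\|\psi\|_\Sigma$. By \eqref{eq:TR} and
\eqref{eq:out},
\[
 \out_q\psi-\out_{\tilde q}\psi
 =(q-\tilde q)\,\frac{2i|\xi|\,\hat\psi(-|\xi|)}{(2i|\xi|-q)(2i|\xi|-\tilde q)} .
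\]
The $L^2$ norm of the fraction depends only on $q,\tilde q$, and it is positive because
$\hat\psi(0)\ne0$.
\end{proof}

\subsection{The energy of the scattering data}
Conservation of energy and mass, \eqref{eq:out_bounds} and \eqref{eq:decay} give
\begin{equation}\label{eq:E}
 \mathbf E_{q,a}(u_0)=\int\xi^2|g(t,\xi)|^2\,d\xi+\bigo\big(t^{-1}\|u_0\|_2^2\big),
 \qquad t\ge1 .
\end{equation}
The distance $\dd$ controls only an unweighted norm, so we need to bound the high
frequencies of $g$. Following Kato \cite{Kato}, we differentiate in time, which requires
no smoothness of the potential or of $a$.

\begin{lemma}\label{lem:H2}
If $u_0\in D(H)$ and $\|u_0\|_\Sigma\le\eps_1$, then
\[
 \|\xi^2g(t)\|_2\lesssim t^\beta\big(\|Hu_0\|_2+\|u_0\|_2\big),\qquad t\ge1 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:difference} with $u^*(t)=u(t+\tau)$, divide by $\tau$, and let
$\tau\to0^+$. By \eqref{eq:regular} and \eqref{eq:decay},
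$\|u_t(t)\|_2\le(1+t)^{C\eps_1^2}\|u_t(0)\|_2$, and we may assume $C\eps_1^2\le\beta$.
The equation gives $\|iu_t-Hu\|_2\lesssim\|u_0\|_2$ at all times. Finally,
$\|\xi^2g(t)\|_2=\|Hu(t)\|_2$ by \eqref{eq:out_bounds}.
\end{proof}

\begin{proposition}\label{prop:key}
If $\varphi\in C_c^\infty(\R\setminus\{0\})$ and $\|\varphi\|_\Sigma\le\eps_1$, then
\[
 \Big|\int(a-b)|\varphi|^4\,dx\Big|\lesssim\dd^{1-8\beta}\,\|\varphi\|_{H^2}.
\]
\end{proposition}

\begin{proof}
The left side is $\lesssim\|\varphi\|_2$, so we may assume $\dd\le1$. Since $\varphi$
vanishes near the origin, it belongs to $D(H_q)\cap D(H_{\tilde q})$, both operators
send it to $-\varphi''$, and
\[
 \mathbf E_{q,a}(\varphi)-\mathbf E_{\tilde q,b}(\varphi)
 =\frac\lambda2\int(a-b)|\varphi|^4\,dx .
\]
Let $g$ and $\tilde g$ be the functions \eqref{eq:F} for the two equations with datum
$\varphi$. By \eqref{eq:rate} and \eqref{eq:Gd},
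$\|g(t)-\tilde g(t)\|_2\lesssim\dd+t^{-\frac14+\beta}$. Now \eqref{eq:E},
Cauchy--Schwarz and Lemma \ref{lem:H2} give, for every $t\ge1$,
\begin{align*}
 |\mathbf E_{q,a}(\varphi)-\mathbf E_{\tilde q,b}(\varphi)|
 &\lesssim\|g(t)-\tilde g(t)\|_2\big(\|\xi^2g(t)\|_2+\|\xi^2\tilde g(t)\|_2\big)
 +t^{-1}\|\varphi\|_2^2\\
 &\lesssim\big(\dd\,t^\beta+t^{-\frac14+2\beta}\big)\|\varphi\|_{H^2}.
\end{align*}
Take $t=\dd^{-4}$ if $\dd>0$, and let $t\to\infty$ if $\dd=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Here $\dd=0$, so $q=\tilde q$ by Proposition \ref{prop:q}. By Proposition
\ref{prop:key} and homogeneity, $\int(a-b)|\varphi|^4=0$ for every
$\varphi\in C_c^\infty(\R\setminus\{0\})$. Taking for $|\varphi|^4$ an approximate
identity, we see that $a-b$ vanishes at each of its nonzero Lebesgue points.
\end{proof}

\begin{remark}\label{rem:identity}
The exact formula \eqref{eq:identity} holds for all $u_0$ as in Lemma \ref{lem:H2}.
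Indeed, that lemma, \eqref{eq:rate} and Cauchy--Schwarz give
$\|\xi(g(2t)-g(t))\|_2^2\le C(u_0)\,t^{-\frac14+2\beta}$. Hence $\xi g(2^j)\to\xi G$ in
$L^2$, and we pass to the limit in \eqref{eq:E} and use \eqref{eq:S}.
\end{remark}

\begin{remark}
We have not yet used any derivative of $a$ or $b$. Theorems \ref{thm:direct} and
\ref{thm:uniqueness} therefore hold for all real coefficients in $L^1\cap L^\infty$ with
$xa,xb\in L^2$.
\end{remark}

\section{Stability of the recovery}\label{sec:stability}
It remains to apply Proposition \ref{prop:key} to bump functions.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Estimate \eqref{eq:stab_q} is Proposition \ref{prop:q}. The other two are trivial for
$\dd\ge1$ and follow from the proof of Theorem \ref{thm:uniqueness} for $\dd=0$. So let
$0<\dd<1$. Take $\beta=\frac1{96}$, so that $1-8\beta=\frac{11}{12}$, and let $c$ be the
absolutely continuous representative of $a-b$.

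Fix $\eta\in C_c^\infty((0,1))$ with $\|\eta\|_4=1$. For $0<h\le1$ and
$0\le y\le h^{-1}$, put
\[
 \varphi(x)=\kappa\,h^{\frac12}\,\eta\Big(\frac{x-y}h\Big).
\]
Then $\varphi\in C_c^\infty((0,\infty))$, $\|\varphi\|_\Sigma\lesssim\kappa$ and
$\|\varphi\|_{H^2}\lesssim\kappa h^{-1}$, uniformly in $h$ and $y$. We fix $\kappa$ to be
a small multiple of $\eps_1$, so that Proposition \ref{prop:key} applies. It gives
\[
 h^3\Big|\int_0^1c(y+hs)|\eta(s)|^4\,ds\Big|\lesssim\dd^{\frac{11}{12}}h^{-1}.
\]
The integral differs from $c(y)$ by at most $\int_y^{y+h}|c'|$. Using $\varphi(-x)$ on
the negative half-line, we conclude that
\begin{equation}\label{eq:pointwise}
 |c(y)|\lesssim\dd^{\frac{11}{12}}h^{-4}+\int_{y-h}^{y+h}|c'(x)|\,dx,
 \qquad|y|\le h^{-1}.
\end{equation}

Integrate \eqref{eq:pointwise} over $|y|\le h^{-1}$, and use Cauchy--Schwarz on
$|y|>h^{-1}$. This yields
\[
 \|c\|_1\lesssim\dd^{\frac{11}{12}}h^{-5}+h\|c'\|_1+h^{\frac12}\|xc\|_2 .
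\]
The choice $h=\dd^{1/6}$ proves \eqref{eq:stab_L1}.

If $c'\in L^2$, the integral in \eqref{eq:pointwise} is at most
$(2h)^{\frac12}\|c'\|_2$. For $|y|>h^{-1}$ we have instead
\[
 c(y)^2\le2\int_{|x|>h^{-1}}|cc'|\le2h\,\|xc\|_2\|c'\|_2 .
\]
Hence $\|c\|_\infty\le C(\dd^{\frac{11}{12}}h^{-4}+h^{\frac12})$. Since
$\frac{11}{12}-\frac45>\frac1{10}$, the choice $h=\dd^{1/5}$ proves
\eqref{eq:stab_sup}.
\end{proof}

\end{document}
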